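# Fixed-length lossy compression with arbitrary distortion measures: the third-order term

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the first three terms of the minimum log code size at blocklength $n$ and excess-distortion probability $\epsilon$ for every memoryless source with finite alphabets. The distortion measure may take the value $+\infty$, the distortion level is any $d>d_{\min}$, and the optimal test channel need not be unique. For all but finitely many $\epsilon$, the third term is either $\kappa\log n$, with an explicit $\kappa\in[-\frac12,\frac12]$ and a bounded remainder, or an explicit multiple of $n^{1/3}$. The second term need not be Gaussian, and $\kappa$ can vary continuously with $\epsilon$. We also exhibit a source that satisfies every hypothesis of the Kostina–Verdú Gaussian approximation and whose coefficient $\kappa$ takes every value in $(-\frac12,\frac12)$. A variant attains $-\frac12$. Hence their converse cannot be improved under their hypotheses, and the recently proved $\frac12\log n$ law does not extend to countable reproduction alphabets.

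**Index terms:** finite blocklength, lossy source coding, rate dispersion, third-order asymptotics.

## I. Introduction

Let $M^\star(n,d,\epsilon)$ be the smallest number of codewords that reproduce $n$ letters of a memoryless source within distortion $d$ with probability at least $1-\epsilon$. Kostina and Verdú [1, Theorem 12] proved that

$$\log M^\star(n,d,\epsilon)=nR(d)+\sqrt{nV(d)}\,Q^{-1}(\epsilon)+\rho_n, \tag{1}$$

$$-\tfrac12\log n+O(1)\le\rho_n\le C\log n+\log\log n+O(1). \tag{2}$$

Tan [2] recently showed that $\rho_n=\frac12\log n+O(1)$ for finite alphabets, finite-valued distortion and $d_{\min}<d<d_{\max}$. It is natural to expect the same value whenever the hypotheses of [1] hold, with the lossless coefficient $-\frac12$ as an isolated exception.

We show that this expectation is false, and we find the general law for finite alphabets:

$$\log M^\star(n,d,\epsilon)=nR(d)+\sqrt n\,L(\epsilon)+\kappa(\epsilon)\log n+O(1). \tag{3}$$

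Here $L$ is a quantile of the maximum of two Gaussian variables, and $\kappa$ is computed from the ranks of certain sets of vectors in the plane. When this computation gives $\kappa=\infty$, the third term has order $n^{1/3}$. The results are evaluated for:

- finite-valued distortion, where $\kappa=\frac14$ appears at $d=d_{\max}$;
- a source with a lossless and a lossy component, whose second term is not Gaussian;
- a ternary source with a unique optimal test channel and an $n^{1/3}$ term;
- a source satisfying the hypotheses of [1], with $\kappa(\epsilon)$ ranging over $(-\frac12,\frac12)$.

Section II introduces the notation and Section III reviews prior work. Section IV proves a converse and an achievability bound, and Section V derives the expansions. Sections VI–VIII treat the examples.

## II. Preliminaries

### A. Operational definitions

The source is i.i.d. with distribution $P>0$ on a finite alphabet $\mathcal A$, $|\mathcal A|\ge2$. The reproduction alphabet $\mathcal B$ is finite except in Section VIII. The distortion measure is $\mathsf d\colon\mathcal A\times\mathcal B\to[0,\infty]$. We may assume that each set $\mathcal A_y=\{x:\mathsf d(x,y)<\infty\}$ is nonempty. Write

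$$D=\sum_{l=1}^n\mathsf d(x_l,y_l),\qquad B(x^n)=\{y^n:D\le nd\}.$$

A codebook *covers* $x^n$ if it meets $B(x^n)$. Our only assumption is

$$d>d_{\min}=\mathbb E\big[\min_y\mathsf d(X,y)\big].$$

Under the usual normalization $\min_y\mathsf d(x,y)=0$, the level $d=0$ is also included: replace every nonzero distortion by $\infty$ and use any positive level.

Logarithms are natural. The positive constants $c$ and $C$ do not depend on $n$ and may change from line to line.

### B. Tilted information

For $\lambda\ge0$ and $\jmath\colon\mathcal A\to\mathbb R$, put

$$\ell(x,y)=e^{\jmath(x)+\lambda d-\lambda\mathsf d(x,y)}\,1\{x\in\mathcal A_y\},\qquad 
\mathsf c(y)=\sum_xP(x)\ell(x,y),\qquad W_y(x)=\frac{P(x)\ell(x,y)}{\mathsf c(y)}.$$

The pair $(\lambda,\jmath)$ is *feasible* if $\mathsf c\le1$. A letter $y$ is *tight* if $\mathsf c(y)=1$. By convex duality [5, Ch. 9], [6],

$$R(d)=\max\{\mathbb E[\jmath(X)]:(\lambda,\jmath)\text{ feasible}\}. \tag{4}$$

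Infinite entries only restrict the support of the test channel. The maximizing values of $\lambda$ are the negated slopes of $R$ at $d$, and they form a compact interval $[\lambda_-,\lambda_+]$.

Any test channel with finite mean distortion and output distribution $q$ satisfies

$$I(X;Y)=\mathbb E[\jmath(X)]+\lambda\big(d-\mathbb E[\mathsf d(X,Y)]\big)+\sum_yq(y)\big[D(P_{X|Y=y}\|W_y)-\log\mathsf c(y)\big].$$

Fix a maximizing pair in (4). It follows that the optimal test channels are the joint distributions $q(y)W_y(x)$ with $q$ in the polytope $\mathcal Q$ given by

$$q\text{ is supported on tight letters},\qquad\sum_yq(y)W_y=P,\qquad\sum_{x,y}q(y)W_y(x)\mathsf d(x,y)\le d, \tag{5}$$

with equality in the last condition if $\lambda>0$. In particular $\sum_yq(y)\ell(x,y)=1$ for all $x$. So $\lambda$ determines $\jmath=\jmath_\lambda$, which is the $d$-tilted information at slope $\lambda$. Let $S_q$ denote the support of $q$.

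**Definition 1.** A distribution $q\in\mathcal Q$ is *rigid* if there is a function $h_q$ with $\mathbb E[h_q(X)]=d$ such that $\mathsf d(x,y)=h_q(x)$ for all $y\in S_q$ and $x\in\mathcal A_y$.

For $y\in S_q$, the backward channel $W_y$ does not depend on $\lambda$. Hence if $\lambda_-<\lambda_+$, every $q\in\mathcal Q$ is rigid with one common function $h$, and

$$\jmath_{\lambda'}-\jmath_\lambda=(\lambda'-\lambda)(h-d),\qquad\lambda,\lambda'\in[\lambda_-,\lambda_+]. \tag{6}$$

For a source word $x^n$ of type $\hat P$, write $\Delta=\sqrt n(\hat P-P)$ and

$$J_\lambda=\sum_l\jmath_\lambda(x_l),\qquad J=\max\{J_{\lambda_-},J_{\lambda_+}\},\qquad w_q=\sum_lh_q(x_l)-nd=\sqrt n\langle\Delta,h_q\rangle .$$

Let $w_{\min}$ be the minimum of $|w_q|$ over rigid $q$ with nonconstant $h_q$. Set $w_{\min}=\infty$ if there is no such $q$.

### C. Cells and their exponents

There are finitely many nonconstant functions $h_q$. The hyperplanes $\langle\Delta,h_q\rangle=0$ cut the space $\{\sum_x\Delta(x)=0\}$ into open convex cones, which we call *cells*.

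On a cell, take $\lambda=\lambda_+$ if $J_{\lambda_+}>J_{\lambda_-}$ there, and $\lambda=\lambda_-$ otherwise. Once a cell is fixed, $\jmath$, $\ell$, $\mathsf c$, $W_y$ and $V=\operatorname{Var}[\jmath(X)]$ refer to this slope, and $J=J_\lambda$. Put

$$v(x,y)=(\jmath(x),\lambda\mathsf d(x,y))\in\mathbb R^2 .$$

For $S\subseteq\mathcal B$, let $\mathcal V(S)$ be the span of the vectors $v(x,y)-v(x',y)$ with $y\in S$ and $x,x'\in\mathcal A_y$. Let $r(S)=\dim\mathcal V(S)$.

**Definition 2.** Fix a cell. A distribution $q\in\mathcal Q$ is *self-sufficient* if one of the following holds:

- $q$ is not rigid;
- $h_q$ is constant;
- $\lambda=0$ and $\langle\Delta,h_q\rangle<0$ on the cell.

For any other $q$, a *helper* is a tight letter $b$ for which

$$\gamma_q(b)=\sum_xW_b(x)\big(h_q(x)-\mathsf d(x,b)\big)$$

is nonzero and has the sign of $\langle\Delta,h_q\rangle$. Let $\chi$ be the smallest of the numbers

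$$\tfrac12r(S_q)\quad(q\text{ self-sufficient}),\qquad\tfrac14\big[r(S_q)+r(S_q\cup\{b\})\big]\quad(b\text{ a helper for }q),$$

with $\chi=\infty$ if there are none. The *exponent* of the cell is $\theta=\chi-\frac12$ if $V>0$, and $\theta=\chi$ if $V=0$.

A finite exponent belongs to $\{-\frac12,-\frac14,0,\frac14,\frac12\}$. The quarters have a simple origin. A rigid channel cannot adjust the total distortion, which misses its target by an amount of order $\sqrt n$. Correcting it takes order $\sqrt n$ uses of a helper, and these create fluctuations of order $n^{1/4}$.

**Lemma 1.** Suppose that $\chi=\infty$ on some cell. Then $\lambda_-=\lambda_+$, and all $q\in\mathcal Q$ are rigid with one nonconstant function $h$. Let $\mathcal B_0$ be the set of tight letters with $\gamma(y)=0$, and let $\sigma_y^2=\sum_xW_y(x)(h(x)-\mathsf d(x,y))^2$. Then $\sigma_y>0$ for some $y\in\mathcal B_0$, and

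$$\beta=\min\big\{\tfrac12\langle P,u^2\rangle:\ \langle P,u\rangle=0,\ \ \langle W_y,u\rangle\le-\tfrac12\sigma_y^2\ \ \forall y\in\mathcal B_0\big\} \tag{7}$$

is positive and finite.

*Proof.* Appendix A. ∎

### D. Probabilistic tools

Let $T$ be a sum of independent, uniformly bounded vectors in $\mathbb R^2$, with covariance $\Sigma$. Then

$$\sup_z\mathbb P\big[T\in z+[0,1]^2\big]\le C\det(I+\Sigma)^{-1/2}. \tag{8}$$

Indeed, Esseen's inequality [7] bounds the left side by $C\int_{|t|\le t_0}|\mathbb E e^{i\langle t,T\rangle}|\,dt$. For small $t_0$, the integrand is at most $e^{-c\,t^{\top}\Sigma t}$.

We combine (8) with Hoeffding's inequality by *halving*. Split the summands into two groups. A large deviation of the whole sum forces half of that deviation in one group. Condition on that group and apply (8) to the other. For example, if $\operatorname{Var}[\jmath_\lambda(X)]>0$, then

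$$\mathbb P\big[s\le J_\lambda<s+1,\ |\Delta|\ge A\big]\le Cn^{-1/2}e^{-cA^2}. \tag{9}$$

Stirling's formula shows that a binomial variable $K$ with variance $\sigma^2$ satisfies

$$\mathbb P[K=j]\ge c\,\sigma^{-1}e^{-u^2}\quad\text{for integers }j\text{ with }|j-\mathbb EK|\le u\sigma,\quad 1\le u\le\sigma/2. \tag{10}$$

Finally, let $\mathsf Z$ be the Gaussian limit of $\Delta$. The multivariate Berry–Esseen theorem [8] gives $\mathbb P[\Delta\in\mathcal K]=\mathbb P[\mathsf Z\in\mathcal K]+O(n^{-1/2})$, uniformly over convex sets $\mathcal K$.

## III. Prior work

Strassen [3] proved the lossless expansion, whose third term is $-\frac12\log n$ when the varentropy is positive.

The bounds (2) were proved in [1] for abstract alphabets under the following hypotheses:

- the optimal test channel is unique;
- $\mathsf d$ is finite-valued, and some finite set of reproduction letters gives finite mean distortion;
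- $d_{\min}<d<d_{\max}$;
- $\mathbb E[\mathsf d^9(X,Y^\star)]<\infty$ for independent $X$ and $Y^\star$.

Ingber and Kochman [4] independently found the dispersion for finite alphabets and for the Gaussian source.

The closest work is that of Tan [2], who also discusses earlier claims by Moulin. His converse changes measure to the backward channel and controls tilted information and distortion jointly. We use that idea. In his setting the relevant covariance matrix is nonsingular whenever the dispersion is positive. The task here is to handle its degeneracies, which can depend on the direction of $\Delta$, and to build codes that exploit them.

Our codebooks are i.i.d. ensembles restricted by additive constraints, in the spirit of [9]. Singularity is known to alter logarithmic terms in channel coding [10]. Fan [11] has recently shown that the logarithmic redundancy under average distortion depends on the structure of the optimal test channels.

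## IV. New finite blocklength boundsFix a cell $\mathcal C$ throughout this section. Both bounds hold for all sufficiently large $n$.

### A. Converse bound

For an integer $i\ge0$, let

$$\mathcal R_i=\{x^n:\ \Delta\in\mathcal C,\ |\Delta|\le\log n,\ w_{\min}\ge2^{-i}\sqrt n\}.$$

**Theorem 1 (Converse).** For every $y^n$, every $s\in\mathbb R$ and every $i\ge0$,

$$\mathbb P\big[X^n\in\mathcal R_i,\ s\le J<s+1,\ D\le nd\big]\le C\,2^{10i}e^{-s}n^{-\min\{\chi,1\}}. \tag{11}$$

*Proof.* When $D<\infty$,

$$P^n(x^n)e^{J}=e^{-\lambda(nd-D)}\prod_l\mathsf c(y_l)W_{y_l}(x_l). \tag{12}$$

Hence the left side of (11) is at most $e^{-s}E\prod_l\mathsf c(y_l)$, where

$$E=\mathbb E_W\big[e^{-\lambda(nd-D)};\ X^n\in\mathcal R_i,\ s\le J<s+1,\ D\le nd\big]\le1 .$$

Under $\mathbb E_W$ the letters $X_l\sim W_{y_l}$ are independent.

The claim is immediate if $2^i\ge n^{1/10}$, if $y^n$ has more than $\log^2n$ non-tight letters, or if $E\le1/n$. Assume that none of these holds. Put $\omega=2^{-i}\sqrt n\ge n^{0.4}$, and let $n_y$ be the number of occurrences of $y$ in $y^n$.

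*The composition of $y^n$.* Under $W$, the type counts and $D$ are within $\sqrt n\log n$ of their means, except with probability $o(1/n)$. If $\lambda>0$, outcomes with $nd-D>\sqrt n$ also contribute $o(1/n)$ to $E$. Since $E>1/n$, the vector $(n_y/n)$ satisfies the linear system (5) up to errors $O(n^{-1/2}\log n)$.

Hoffman's theorem [12] bounds the distance to a nonempty polyhedron by a constant times the violation of its constraints. So there is $\bar q\in\mathcal Q$ with

$$|n_y-n\bar q(y)|\le C\sqrt n\log n\qquad\text{for all }y. \tag{13}$$

Write $\bar q$ as a convex combination of the vertices of $\mathcal Q$, and let $q$ be a vertex of largest weight. Then $n_y\ge cn$ for all $y\in S_q$.

Let $\Sigma$ be the covariance of $(J,\lambda D)$ under $W$. Summing (8) over unit intervals of $\lambda(nd-D)$ gives

$$E\le C\det(I+\Sigma)^{-1/2}. \tag{14}$$

*The vertex is self-sufficient.* In this case $\det(I+\Sigma)\ge cn^{r(S_q)}\ge cn^{2\chi}$, and (11) follows.

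*A helper is used often.* Suppose that $q$ is not self-sufficient and that some helper $b$ has $n_b\ge\eta\omega$, where $\eta$ is a small constant. With $r_0=r(S_q)$ and $r_1=r(S_q\cup\{b\})$,

$$\det(I+\Sigma)\ge c\,n^{r_0}\omega^{r_1-r_0}\ge c\,2^{-2i}n^{2\chi}.$$

Again (11) follows.

*No helper is used often.* Let $\varsigma$ be the sign of $w_q$ on the cell, and put $\xi_l=\varsigma\big(h_q(X_l)-\mathsf d(X_l,y_l)\big)$. Then

$$\sum_l\xi_l=|w_q|+\varsigma(nd-D).$$

If $\varsigma>0$, this sum is at least $\omega$ on the event defining $E$. If $\varsigma<0$, then $\lambda>0$, and outcomes with $nd-D>\omega/4$ contribute at most $e^{-\lambda\omega/4}$. In both cases we may restrict to $\sum\xi_l\ge3\omega/4$.

A tight letter that is not a helper has $\mathbb E_W\xi_l\le0$. For small $\eta$, it follows that $\mathbb E_W\sum\xi_l\le\omega/4$. So the sum must exceed its mean by $\omega/2$.

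Let $N$ be the number of positions at which $\xi_l$ is not identically zero. If $N\le n^{0.7}$, Hoeffding's inequality bounds the probability of this deviation by $e^{-cn^{0.1}}$, and we are done.

Otherwise some letter $y'$ with $\mathsf d(\cdot,y')\not\equiv h_q$ on $\mathcal A_{y'}$ occurs at least $cN$ times. By (13), some vertex $q'$ with $q'(y')>0$ has weight at least $cN/n$ in $\bar q$. Every letter of $S_q\cup S_{q'}$ therefore occurs at least $cN$ times.

The average $(q+q')/2$ lies in $\mathcal Q$ and is not rigid. Hence $r=r(S_q\cup S_{q'})\ge2\chi$. Divide the occurrences of each letter evenly between two groups and apply halving. This replaces (14) by

$$E\le Ce^{-c\omega^2/N}N^{-r/2}+o(1/n)\le C\omega^{-r}\le C\,2^{2i}n^{-\chi}.\qquad∎$$

### B. Achievability bound

**Theorem 2 (Achievability).** Suppose that $\chi<\infty$. There is a constant $C$ with the following property. For every $s\in\mathbb R$ and every integer $1\le A\le\lceil\log n\rceil$, some distribution $\mu$ on $\mathcal B^n$ satisfies

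$$\mu(B(x^n))\ge e^{-s-CA^2}n^{-\theta} \tag{15}$$

for all $x^n$ with $\Delta\in\mathcal C$, $|\Delta|\le A$, $w_{\min}\ge C$ and $s\le J<s+1$.

*Proof.* Call such words *admissible*. Choose $q$, and a helper $b$ if one is needed, attaining $\chi$. Put $S=S_q$. Note that $b\notin S$.

*Step 1: change of measure.* For $0\le k\le C_0A\sqrt n$, define

$$q_k=\Big(1-\frac kn\Big)q+\frac kn\delta_b,\qquad z_k(x)=\sum_yq_k(y)\ell(x,y),\qquad F_k(y|x)=\frac{q_k(y)\ell(x,y)}{z_k(x)} .$$

If there is no helper, only $k=0$ is used. We have $z_k=1+\frac kn(\ell(\cdot,b)-1)$, and $\ell(\cdot,b)$ has mean one under $P$. Therefore $\sum_l\log z_k(x_l)\ge-CA^2$ for admissible $x^n$, and

$$q_k^n(y^n)\ge F_k^n(y^n|x^n)\,e^{-J-\lambda(nd-D)-CA^2}. \tag{16}$$

*Step 2: restricting the codebook.* Let $N_{xy}$ be the joint counts of $(x^n,y^n)$. Call the pair *typical* if $|N_{xy}-nq_k(y)W_y(x)|$ is at most $C_1A\sqrt n$ for $y\in S$, and at most $C_1An^{1/4}$ for $y=b$. The constant $C_1$ is chosen large enough for Step 3. Under $F_k^n(\cdot|x^n)$, the pair is typical with probability at least $\frac12$.

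Let $p_k(x^n)$ be the $F_k^n(\cdot|x^n)$-probability that the pair is typical, $D\le nd$, and $\lambda(nd-D)\le C_1$.

Let $\mathcal K\subset\mathbb R^2$ be the Minkowski sum of three centered balls:

- the ball of radius $\sqrt n$ in $\mathcal V(S)$;
- the ball of radius $n^{1/4}$ in $\mathcal V(S\cup\{b\})$, if there is a helper;
- the unit disc.

For $t\ge1$, the set $t\mathcal K$ can be covered by $Ct^2n^\chi$ unit squares.

Put $T=(J,\lambda D)$ and $U(y^n)=\sum_l\sum_xW_{y_l}(x)v(x,y_l)$. Then

$$T-U=\sum_y\sum_x\big(N_{xy}-n_yW_y(x)\big)v(x,y),$$

and the inner sum lies in $\mathcal V(\{y\})$. So $T-U\in CA\mathcal K$ for typical pairs. For a suitable $C_2$, every $y^n$ counted by $p_k(x^n)$ therefore belongs to

$$\mathcal E=\{y^n:\ n_b\le C_2A\sqrt n,\ \ U(y^n)-(s,\lambda nd)\in C_2A\mathcal K\}.$$

By (16),

$$q_k^n\big(\mathcal E\cap B(x^n)\big)\ge e^{-s-CA^2}p_k(x^n). \tag{17}$$

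To bound $q_k^n(\mathcal E)$, draw i.i.d. pairs from $\pi_k(x,y)=q_k(y)W_y(x)$. Given any $y^n\in\mathcal E$, Chebyshev's inequality puts $T-U$ in $CA\mathcal K$ with probability at least $\frac12$. Hence

$$q_k^n(\mathcal E)\le2\,\pi_k^n\big[T-(s,\lambda nd)\in CA\mathcal K\big].$$

Let $\nu_k=n\min_a\operatorname{Var}_{\pi_k}[\lambda\mathsf d-a\jmath]$. The covariance $\Sigma$ of $T$ satisfies $\det(I+\Sigma)\ge(1+nV/2)(1+\nu_k)$. So (8) gives

$$q_k^n(\mathcal E)\le CA^2n^{\theta}(1+\nu_k)^{-1/2}. \tag{18}$$

It now suffices to find weights $a_k\ge0$ such that

$$\sum_ka_k(1+\nu_k)^{-1/2}\le CA,\qquad\max_ka_kp_k(x^n)\ge e^{-CA^2}\quad\text{for all admissible }x^n. \tag{19}$$

By (17) and (18), the normalization of $\sum_ka_kq_k^n(\cdot\cap\mathcal E)$ then satisfies (15).

*Step 3: choosing the weights.*

*Case 1: $\lambda>0$ and $q$ is not rigid.* Use only $k=0$, with $a_0=\sqrt n$. Some letter $x_0$ has different finite distortions to two letters $y_0,y_1\in S$. Hence $\nu_0\ge cn$.

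Reveal all joint counts except the division of $N_{x_0y_0}+N_{x_0y_1}$ between its two terms. With probability at least $\frac12$, the revealed counts are within $C\sqrt n$ of their means. Then $D$ is a nonconstant affine function of a binomial variable whose variance has order $n$. The conditional mean of $D$ is $nd+O(A\sqrt n)$.

Some value of this binomial variable, within $O(A\sqrt n)$ of its mean, places $D$ in $[nd-C,nd)$. By (10), $p_0\ge n^{-1/2}e^{-CA^2}$, which proves (19).

*Case 2: $\lambda>0$ and a helper is used.* Write $h=h_q$, $w=w_q$ and $\gamma=\gamma_q(b)$. To an admissible word associate $m=\lceil\sqrt{w/\gamma}\,\rceil$. Give $k=m^2$ the weight $a_k=m$ for each $m$ that arises in this way.

Under $F_k^n(\cdot|x^n)$,

$$D-nd=w-\sum_xN_{xb}\big(h(x)-\mathsf d(x,b)\big).$$

For $x\in\mathcal A_b$, the $N_{xb}$ are independent binomial variables with means $kW_b(x)(1+O(A/\sqrt n))$. So the mean of $D-nd$ is $O(m)$.

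Choose $x_0\in\mathcal A_b$ with $h(x_0)\ne\mathsf d(x_0,b)$. With probability at least $\frac12$, the other $N_{xb}$ are within $Cm$ of their means. Some value of $N_{x_0b}$ within $O(m)$ of its mean then places $D$ in $[nd-C,nd)$. Since $w_{\min}\ge C$ makes $m$ large, (10) gives this value probability at least $c/m$. The counts in $S$ are then typical with conditional probability at least $\frac12$. Thus $p_k\ge c/m$.

For the first part of (19), let $\sigma_h^2=\min_a\operatorname{Var}_P[h-a\jmath]$. Conditioning first on $\{Y\in S\}$ and then, separately, on $X$ shows that

$$\nu_k\ge c(n\sigma_h^2+m^2).$$

If $\sigma_h>0$, the sum in (19) is at most $Cn^{-1/2}\sum m\le CA$, because $m^2\le CA\sqrt n$. If $\sigma_h=0$, then $w$ is an affine function of $J$. Only boundedly many $m$ then arise, and each contributes $O(1)$.

*Case 3: $\lambda=0$, or $q$ is rigid with constant $h_q$.* Use a single $k$ with weight one. We need $p_k\ge e^{-CA^2}$.

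- If $h_q$ is constant, take $k=0$. Then $D=nd$.
- If $q$ has mean distortion below $d$, or $q$ is rigid with $w_q<0$, take $k=0$. Every typical pair has $D\le nd$.
- If $q$ is not rigid and has mean distortion $d$, take $k=0$. Argue as in Case 1, and sum (10) over $\lceil\sqrt n\rceil$ consecutive values.
- If $q$ is rigid with $w_q>0$, take $k=C_0A\sqrt n$ with $C_0$ large. Every typical pair has $D-nd=w_q-\gamma_q(b)k+O(An^{1/4})<0$. ∎

*Remark 1.* In Cases 1 and 2 the proof gives (15) for the open ball $\{D<nd\}$.

## V. Asymptotic expansion

### A. Main results

Define

$$G=\max\{\langle\mathsf Z,\jmath_{\lambda_-}\rangle,\langle\mathsf Z,\jmath_{\lambda_+}\rangle\},\qquad L=\min\{z:\mathbb P[G>z]\le\epsilon\}.$$

If $R$ is differentiable at $d$, then $L=\sqrt{V(d)}\,Q^{-1}(\epsilon)$. The only possible atom of $G$ is at $0$. It is present exactly when some cell has $V=0$, and in that case $G\ge0$.

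For a cell $\mathcal C$ with $V>0$, let $f_{\mathcal C}$ be the density of $G$ restricted to the event $\{\mathsf Z\in\mathcal C\}$. Put $f_{\mathcal C}=0$ if $V=0$, and let $f=\sum_{\mathcal C}f_{\mathcal C}$.

**Definition 3.** The level $\epsilon\in(0,1)$ is *regular* in the following two situations.

**(R1)** Either $L\ne0$, or $G$ has no atom and no nonconstant $h_q$ is an affine function of $\jmath_{\lambda_-}$ or $\jmath_{\lambda_+}$. We then set, with $0\cdot\infty=0$,

$$\kappa=\mathbb E[\theta(\mathsf Z)\mid G=L]=\frac1{f(L)}\sum_{\mathcal C}f_{\mathcal C}(L)\,\theta_{\mathcal C}.$$

**(R2)** $L=0$, $G$ has an atom, and $\epsilon$ is not a value of the step function $g(t)=\mathbb P[G>0]+\mathbb P[G=0,\ \theta(\mathsf Z)>t]$. We then set

$$\kappa=\inf\{t:g(t)<\epsilon\}.$$

All but finitely many $\epsilon$ are regular. If there is only one cell, every $\epsilon$ is regular and $\kappa=\theta$.

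**Theorem 3 (Logarithmic third term).** If $\epsilon$ is regular and $\kappa<\infty$, then

$$\log M^\star(n,d,\epsilon)=nR(d)+\sqrt n\,L+\kappa\log n+O(1).$$

**Theorem 4 (Cube-root third term).** Suppose that $\chi=\infty$ on some cell. With $h$ and $\beta$ from Lemma 1, let

$$\Psi(\Delta)=\tfrac34(4\beta)^{-1/3}|\langle\Delta,h\rangle|^{4/3}$$

on cells with $\chi=\infty$, and $\Psi=0$ elsewhere. Then for every $\epsilon\in(0,1)$,

$$\log M^\star(n,d,\epsilon)=nR(d)+\sqrt{nV(d)}\,Q^{-1}(\epsilon)+Kn^{1/3}+o(n^{1/3}).$$

Here $K=\mathbb E[\Psi(\mathsf Z)\mid G=L]$ if $V(d)>0$, and $K$ is the $(1-\epsilon)$-quantile of $\Psi(\mathsf Z)$ if $V(d)=0$.

*Proof.* Appendix B. ∎

*Remark 2.* If $\epsilon$ is regular and $\kappa=\infty$, then $K>0$. So Theorems 3 and 4 together give the third term at every regular $\epsilon$. At the remaining levels, monotonicity in $\epsilon$ and continuity of $L$ still give the second term.

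### B. Proof of Theorem 3

Let $\hat\theta$ be the exponent computed with $\min\{\chi,1\}$ in place of $\chi$. Words with $|\Delta|>\log n$ or $w_{\min}\le C$ have total probability $O(n^{-1/2})$, and we discard them.

We first record a normal approximation under (R1). Condition on $\langle\mathsf Z,\jmath\rangle=z$. Each $\langle\mathsf Z,h_q\rangle$ is then either a nondegenerate Gaussian variable with mean linear in $z$, or a fixed multiple of $z$. The second alternative requires $L\ne0$. Hence each $f_{\mathcal C}$ is Lipschitz near $L$.

Moreover $f(L)>0$. For $L\ne0$ this follows from the homogeneity of $G$. For $L=0$ it holds because $\{\langle\Delta,\jmath\rangle=0\}$ is not a cutting hyperplane.

Apply the Berry–Esseen theorem on each cell. Uniformly for $|t|\le\log n$,

$$F_n(t):=\mathbb P\big[J+\hat\theta\log n\ge nR(d)+\sqrt nL+t\big]=\epsilon-\frac{f(L)}{\sqrt n}(t-\kappa\log n)+O(n^{-1/2}). \tag{20}$$

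*Converse part.* Assume (R1), and consider a codebook with $\log M=nR(d)+\sqrt nL+t$, $|t|\le\log n$. Cells with $V=0$ do not meet the event in (20), since then $L>0$. So fix a cell with $V>0$, and let $i(x^n)$ be the least $i$ with $x^n\in\mathcal R_i$.

Sum (11) over the codewords, over $i$, and over unit intervals of $J$. This gives

$$\mathbb P\big[X^n\text{ covered},\ J+\hat\theta\log n\ge\log M+10\,i(X^n)\big]\le Cn^{-1/2}\sum_{i,j\ge0}2^{10i}e^{-10i-j}=O(n^{-1/2}).$$

It remains to bound the probability that $J+\hat\theta\log n-\log M$ lies in $[0,10\,i(X^n))$. For a given $i\ge1$, this confines $J$ to an interval of length $10i$, and it forces $|w_q|<2^{1-i}\sqrt n$ for some $q$.

- If $h_q$ is not an affine function of $\jmath$, (8) bounds the probability by $Ci2^{-i}n^{-1/2}$.
- If it is, then $L\neq0$, and $|w_q|\ge c\sqrt n$ on that interval. Only boundedly many $i$ contribute, each $O(n^{-1/2})$.

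So the excess-distortion probability is at least $F_n(t)-O(n^{-1/2})$. By (20), it exceeds $\epsilon$ when $t=\kappa\log n-C'$ with $C'$ large.

Now assume (R2), and let $\log M=nR(d)+\kappa\log n-C'$. By (12), covered words with $J\ge\log M+\log n$ have probability $O(1/n)$. On cells with $V>0$ we have $G>0$, so these cells are asymptotically uncovered.

On a cell with $V=0$ and $\theta\ge\kappa$, (11) shows that the covered part of $\mathcal R_i$ has probability at most $C2^{10i}e^{-C'}$. Taking first $i$ and then $C'$ large, the limiting excess-distortion probability is at least a number arbitrarily close to

$$\mathbb P[G>0]+\mathbb P[G=0,\ \theta\ge\kappa]>\epsilon .$$

*Achievability part.* Fix $M$. For each cell with $\theta<\infty$, each $A\le\lceil\log n\rceil$ and each $j\ge1$, take the distribution of Theorem 2 with $s=\log M-\theta\log n-j$. Mix these distributions with weights proportional to $2^{-A-j}$, and draw $M$ independent codewords.

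As in [1, Corollary 11], a word that is admissible for the pair $(A,j)$ is left uncovered with probability at most

$$\exp\big(-c\,(e/2)^je^{-CA^2}\big). \tag{21}$$

Assume (R1), and take $\log M=nR(d)+\sqrt nL+t$. For fixed $A$, the sum of (21) over $j$ is $O(A^2)$. On a cell with $V>0$, (9) therefore bounds the probability of uncovered words with $J+\theta\log n<\log M$ by

$$Cn^{-1/2}\sum_AA^2e^{-c(A-1)^2}=O(n^{-1/2}).$$

On a cell with $V=0$, the index $j$ has order $\sqrt n$, and (21) is negligible.

A cell with $\theta=\infty$ has $f_{\mathcal C}(L)=0$. By Lemma 1, this happens only if $h$ is an affine function of $\jmath$ and the cell is $\{LG<0\}$. If $L<0$, the cell lies inside the event in (20). If $L>0$, then (24) and (25) in Appendix B cover its undiscarded words with $\exp(nR(d)+o(\sqrt n))=o(M)$ further codewords.

Thus some code has excess-distortion probability at most $F_n(t)+O(n^{-1/2})$. This is below $\epsilon$ when $t=\kappa\log n+C'$ with $C'$ large.

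Under (R2), take $\log M=nR(d)+\kappa\log n+C'$. On cells with $V=0$ and $\theta\le\kappa$, we have $j\ge C'$. For each fixed $A$, (21) tends to zero as $C'\to\infty$. So the limiting excess-distortion probability can be made arbitrarily close to $g(\kappa)<\epsilon$. ∎

## VI. Finite-valued distortion measures

In this section $\mathsf d$ is finite-valued and $d_{\max}=\min_y\mathbb E[\mathsf d(X,y)]>d_{\min}$.

**Corollary 5.**

(a) If $d_{\min}<d<d_{\max}$, then $\kappa=\frac12$ for every $\epsilon$.

(b) Let $d=d_{\max}$. Suppose that the minimizing column $h=\mathsf d(\cdot,y)$ is unique and nonconstant. Then for $\epsilon<\frac12$,

$$\log M^\star=\lambda_+\sqrt{n\operatorname{Var}[h(X)]}\,Q^{-1}(\epsilon)+\tfrac14\log n+O(1),$$

where $\lambda_+$ is the largest $\lambda$ with $\max_y\mathbb E\big[e^{\lambda(h(X)-\mathsf d(X,y))}\big]\le1$.

(c) Let $d=0$ and $\min_y\mathsf d(x,y)=0$ for all $x$. Then $\kappa=-\frac12$ if $V>0$ and some optimal $q$ makes $\jmath$ constant on $\{x:\mathsf d(x,y)=0\}$ for each $y\in S_q$. Otherwise $\kappa=0$.

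*Proof.* (a) Here $\lambda>0$ and $R(d)>0$, so the distributions $W_y$, $y\in S_q$, are not all equal. They would all be equal if $q$ were rigid. They would also be equal if $\lambda\mathsf d(x,y)=a\jmath(x)+\psi(y)$ for all $y\in S_q$. Hence there is one cell, with $r(S_q)=2$ if $V>0$ and $r(S_q)=1$ if $V=0$.

(b) The optimizer is rigid, $\jmath_\lambda=\lambda(h-d)$, and $\lambda_-=0<\lambda_+$. For $\epsilon<\frac12$, only the cell $\langle\Delta,h\rangle>0$ matters. There $r(S_q)=1$, and a helper $b$ exists by Lemma 1. The function $h-\mathsf d(\cdot,b)$ is nonconstant, since tightness would force a constant to be zero. So $r(S_q\cup\{b\})=2$ and $\theta=\frac14$.

(c) After the reduction of Section II-A, $\lambda=0$ and no optimizer is rigid. The rank $r(S_q)$ is $0$ or $1$, according to whether $\jmath$ is constant on the stated sets. ∎

Part (a) is Tan's theorem [2], and part (c) contains Strassen's expansion [3]. For a binary source with bias $p<\frac12$ and Hamming distortion, part (b) applies at $d=p$ with $\lambda_+=\log\frac{1-p}p$.

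## VII. Infinite-valued distortion measures

### A. A lossless and a lossy component

Let $X=(X',X'')$ have independent components. The first has varentropy $\sigma_1^2>0$ and must be reproduced exactly. The second is binary with bias $p<\frac12$, under Hamming distortion. Take $d=p$.

The unique optimizer reproduces $X''$ by $0$. It is rigid with $h(x)=x''$, and

$$R(d)=H(X'),\qquad[\lambda_-,\lambda_+]=\Big[0,\log\frac{1-p}p\Big],\qquad\jmath_\lambda(x)=\log\frac1{P_{X'}(x')}+\lambda(x''-p).$$

Let $\sigma_2=\lambda_+\sqrt{p(1-p)}$, and let $N_1,N_2$ be independent standard Gaussian variables. Then

$$G=\sigma_1N_1+\sigma_2\max\{N_2,0\},$$

so the second term is not a Gaussian quantile.

On the cell $N_2<0$ the rank is zero and $\theta=-\frac12$. On the cell $N_2>0$ the ranks are $1$ and $2$, so $\theta=\frac14$. Every $\epsilon$ is regular, and

$$\kappa(\epsilon)=-\tfrac12+\tfrac34\,\mathbb P[N_2>0\mid G=L].$$

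This coefficient is continuous in $\epsilon$. It tends to $\frac14$ as $\epsilon\to0$ and to $-\frac12$ as $\epsilon\to1$.

### B. A cube-root term

Let $P=(\frac18,\frac38,\frac12)$, $d=\frac18$, and

$$\mathsf d=\begin{pmatrix}1&\infty&0\\0&\infty&\infty\\ \infty&0&1\end{pmatrix},$$

with rows indexed by source letters. Take $\lambda=\log2$ and $e^{\jmath+\lambda d}=(4,2,2)$. All three letters are tight, with

$$W_1=(\tfrac14,\tfrac34,0),\qquad W_2=(0,0,1),\qquad W_3=(\tfrac12,0,\tfrac12).$$

The unique optimizer is $q=(\frac12,\frac12,0)$. It is rigid with $h=(1,0,0)$. The third letter has $\gamma=0$ and $\sigma^2=1$, so neither cell has a helper. The minimum in (7) is attained at $u=(-1,\frac13,0)$, and $\beta=\frac1{12}$.

With $z=\frac{\sqrt7}8Q^{-1}(\epsilon)$, Theorem 4 gives

$$\log M^\star=n\log2+\sqrt n\,z\log2+\tfrac14|3z|^{4/3}n^{1/3}+o(n^{1/3}).$$

Thus a unique optimizer and a differentiable rate-distortion function do not guarantee a logarithmic remainder.

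## VIII. A countable reproduction alphabet

**Theorem 6.** There are sources with four letters, countable reproduction alphabets and $V(d)>0$ that satisfy all the hypotheses of [1, Theorem 12] and have the following remainders in (1).

(a) For one source, there is $\alpha>0$ such that for every $\epsilon\in(0,1)$,

$$\rho_n=\Big(\tfrac12-Q\big(\alpha Q^{-1}(\epsilon)\big)\Big)\log n+O(1).$$

(b) For another, $\rho_n=\frac12\log n+O(1)$ if $\epsilon<\frac12$, and $\rho_n=-\frac12\log n+O(1)$ if $\epsilon>\frac12$.

*Proof.* We first solve a finite problem and then make its distortion measure finite-valued.

*The finite problem.* Let $P=(0.45,0.45,a,0.1-a)$ with $0<a<0.1$, and let $d=0.9\log2$. Reproduction letters are probability vectors $y$, with $\mathsf d(x,y)=-\log y(x)$.

Since $H(0.9,a,0.1-a)<d$, there is $t\in(0,\frac12)$ for which

$$y^1=(0.9t,\ 0.9(1-t),\ a,\ 0.1-a)$$

has entropy $d$. Let $y^2$ be $y^1$ with its first two entries exchanged. Add the four *singular* letters $(\frac12,\frac12,0,0)$, $\delta_1$, $\delta_3$ and $\delta_4$.

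With $\lambda=1$ and $\jmath=-\log P-d$, every letter is tight and $W_y=y$. The distribution $q_0=(0.9,a,0.1-a)$ on the letters $(\frac12,\frac12,0,0)$, $\delta_3$, $\delta_4$ is optimal. It is rigid with $h=(\log2,\log2,0,0)$, and it has rank zero.

Every letter has $\gamma=0$ except $\delta_1$, which has $\gamma=\log2$. So no optimizer uses $\delta_1$. Every optimizer other than $q_0$ gives equal positive weights to $y^1$ and $y^2$. It is therefore not rigid, and it has rank two.

There are two cells. On $\langle\Delta,h\rangle>0$, the letter $\delta_1$ is a helper of rank zero, so $\theta=-\frac12$. On $\langle\Delta,h\rangle<0$ there is no helper, so $\theta=\frac12$. Hence

$$\kappa=\tfrac12-\mathbb P\big[\langle\mathsf Z,h\rangle>0\mid G=L\big]. \tag{22}$$

The correlation $\varrho$ between $h(X)$ and $\jmath(X)$ is negative. It equals $-1$ exactly when $a=0.05$. For $a\ne0.05$, (22) is the coefficient in (a), with $\alpha=|\varrho|/\sqrt{1-\varrho^2}$. For $a=0.05$, it gives the coefficients in (b).

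*The countable problem.* Keep $y^1$ and $y^2$. Replace each singular letter $y$ by letters $y_{(k)}$, $k\ge4$, with

$$\mathsf d(x,y_{(k)})=\begin{cases}-\log y(x)+1/k,&y(x)>0,\\ k,&y(x)=0.\end{cases}$$

Then $\mathsf c(y_{(k)})\le e^{-1/k}+3e^{-k}\le e^{-1/(2k)}$. The same pair $(\lambda,\jmath)$ is feasible, and only $y^1$ and $y^2$ are tight. So the optimal test channel is unique and has two output letters. The distortion is finite-valued, and $d_{\min}<d<H(P)\le d_{\max}$. All the hypotheses of [1] hold, with the same $R(d)$ and $V(d)$ as before.

By Remark 1, the codes for the finite problem cover with $D<nd$. They still cover after each singular letter $y$ is replaced by $y_{(k)}$ with $k$ large. This proves achievability.

For the converse it suffices to establish (11) on both cells. On the cell with $\chi=0$, it follows from (12). On the other cell, use the notation of the proof of Theorem 1. We may assume that $\omega\ge n^{0.4}$. We may also assume that the sum of $1/k$ over the positions holding letters $y_{(k)}$ is at most $2\log n$, since otherwise $\prod\mathsf c(y_l)\le1/n$.

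As before, we may restrict to $\sum\xi_l\ge3\omega/4$, where $\xi_l=\mathsf d(X_l,y_l)-h(X_l)$. At a position holding $y_{(k)}$, we have $\xi_l\le1/k$ except with probability $O(e^{-k})$, and $\xi_l\le k$ always. Hence $\mathbb E_We^{\xi_l/2}\le1+C/k$. These positions contribute more than $\omega/4$ with probability at most $n^Ce^{-\omega/8}$.

The $N$ remaining positions hold $y^1$ or $y^2$. There the $\xi_l$ are bounded and centered, and each of the two letters has rank two. Halving these positions gives

$$E\le Ce^{-c\omega^2/N}N^{-1}+o(1/n)\le C\omega^{-2}=C\,2^{2i}/n .$$

This is (11) with $\chi=1$. The converse part of Theorem 3 now applies unchanged. ∎

*Remark 3.* For a finite source alphabet, the hypotheses of [1] and Carathéodory's theorem force the optimal output distribution to have finite support. Corollary 5(a), applied to that support, gives $\rho_n\le\frac12\log n+O(1)$. Together with (2) and Theorem 6, this shows that the coefficients of $\log n$ that occur for such sources are exactly the points of $[-\frac12,\frac12]$.

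## IX. Conclusion

For finite alphabets, the third term of $\log M^\star$ is determined by the tight reproduction letters, including letters that no optimal test channel uses. It is logarithmic unless rigidity of the optimal channels forces a term of order $n^{1/3}$. Under the hypotheses of [1], the lower bound $-\frac12\log n$ is attained.

Several questions are not settled here. In the logarithmic regime we have not determined the third term at the finitely many irregular values of $\epsilon$. In the cube-root regime we have only a remainder $o(n^{1/3})$. We also have no general formula for infinite alphabets.

## Appendix A: Proof of Lemma 1

A non-rigid optimizer would make $\chi$ finite. The average of two rigid optimizers with different functions is not rigid. So all optimizers share one function $h$, and it is nonconstant.

Let $\varsigma$ be the sign of $\langle\Delta,h\rangle$ on the cell. Every tight letter has $\varsigma\gamma\le0$, and $\lambda>0$ if $\varsigma<0$. For $\lambda+t\ge0$, the pair $(\lambda+t,\jmath+t(h-d))$ has the same objective value in (4) as $(\lambda,\jmath)$. It is feasible exactly when

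$$\mathsf c(y)\sum_xW_y(x)e^{t(h(x)-\mathsf d(x,y))}\le1\qquad\text{for all }y. \tag{23}$$

Suppose that $\sigma_y=0$ for all $y\in\mathcal B_0$. Then (23) holds for small $t$ of sign $\varsigma$. This is impossible, because $\lambda$ is the endpoint of $[\lambda_-,\lambda_+]$ in the direction $\varsigma$.

So some $y\in\mathcal B_0$ has $\sigma_y>0$, and consequently $\beta>0$. By Jensen's inequality this letter violates (23) for every $t\ne0$. By (6), $\lambda_-=\lambda_+$.

If the constraints in (7) were inconsistent, Farkas' lemma would give a distribution $q'$ on $\mathcal B_0$ with $\sum q'(y)W_y=P$ and $\sum q'(y)\sigma_y^2>0$. Its mean distortion would be $d$, since $\gamma=0$ on $\mathcal B_0$. Then $q'\in\mathcal Q$ would use a letter whose distortion differs from $h$, a contradiction. ∎

## Appendix B: Proof of Theorem 4

*Reduction to types.* Let $R(\hat P,d)$ be the rate-distortion function of the type $\hat P$. For $|\Delta|\le\log n$, the method of types [13] shows that

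$$\begin{aligned}&\exp\big(nR(\hat P,d)+C\log n\big)\text{ codewords cover the type class, and}\\&\text{one codeword covers at most a fraction }\exp\big(-nR(\hat P,d)+C\log n\big)\text{ of it.}\end{aligned} \tag{24}$$

For the first statement, round an optimal channel at level $d-C/n$ to a joint type with the same forbidden pairs. Since $d>d_{\min}$, the slope of $R(\hat P,\cdot)$ near $d$ is bounded, so this costs $O(\log n)$. For the second, sum over the polynomially many joint types.

It remains to locate the $(1-\epsilon)$-quantile of $nR(\hat P,d)$.

*The dual problem.* Apply (4) to $\hat P$, with slope $\lambda+t$ and tilted information $\jmath+t(h-d)+u+\log(P/\hat P)$. With $w=\sqrt n\langle\Delta,h\rangle$, this gives

$$nR(\hat P,d)=J-nD(\hat P\|P)+\max_{t\ge-\lambda,\ u}\big\{tw+n\langle\hat P,u\rangle\big\},$$

subject to

$$\mathsf c(y)\sum_xW_y(x)e^{u(x)+t(h(x)-\mathsf d(x,y))}\le1\qquad\text{for all }y.$$

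The maximum is nonnegative, since $(0,0)$ is feasible. The maximizers are bounded because $d>d_{\min}$. They tend to $(0,0)$ as $\hat P\to P$, because the dual solution at $P$ is unique.

Averaging the constraints over a rigid optimizer gives $\langle P,e^u\rangle\le1$. Hence

$$\langle P,u\rangle\le-\big(\tfrac12-o(1)\big)\langle P,u^2\rangle .$$

The constraint for a letter of $\mathcal B_0$ with $\sigma_y>0$ gives $t^2\le C|u|$. With $A=1+|\Delta|$, the maximum is therefore at most $CA\sqrt n\,|u|^{1/2}-cn|u|^2$. It follows that

$$\Theta_n:=n^{-1/3}\big(nR(\hat P,d)-J\big)\quad\text{satisfies}\quad|\Theta_n|\le C(1+|\Delta|)^2\quad\text{for }|\Delta|\le\log n. \tag{25}$$

For bounded $\Delta$, it also follows that $u=O(n^{-1/3})$, $t=O(n^{-1/6})$ and $\langle P,u\rangle=O(n^{-2/3})$.

*The limit of $\Theta_n$.* We show that $\Theta_n-\Psi(\Delta)\to0$ uniformly on bounded sets. Pass to a subsequence along which $\Delta$ converges, $\langle\Delta,h\rangle\to z$, $n^{1/3}u\to\tilde u$ and $n^{1/6}t\to\tilde t$.

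In the limit, $\langle P,\tilde u\rangle=0$ and $\langle W_y,\tilde u\rangle\le-\frac12\tilde t^2\sigma_y^2$ for $y\in\mathcal B_0$. Thus

$$\limsup\Theta_n\le\tilde tz-\tfrac12\langle P,\tilde u^2\rangle\le\tilde tz-\beta\tilde t^4\le\tfrac34(4\beta)^{-1/3}|z|^{4/3}.$$

On a cell with finite $\chi$, either a helper's constraint or the constraint $t\ge-\lambda=0$ forces $\tilde tz\le0$. In that case, and also when $z=0$, we get $\Theta_n\to0$.

For the lower bound on a cell with $\chi=\infty$, let $u^\star$ attain (7) and let $\tilde t=(z/4\beta)^{1/3}$. For $\eta>0$, choose

$$t=n^{-1/6}\tilde t,\qquad e^u=1+n^{-1/3}(1+\eta)\tilde t^2u^\star .$$

For large $n$ all the constraints hold:

- non-tight letters have constant slack;
- tight letters outside $\mathcal B_0$ have $t\gamma<0$, and this term dominates;
- letters of $\mathcal B_0$ with $\sigma_y>0$ have slack of order $\eta n^{-1/3}$;
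- letters of $\mathcal B_0$ with $\sigma_y=0$ satisfy $\langle W_y,e^u\rangle\le1$ by (7).

The objective equals $n^{1/3}\big(\tilde tz-(1+\eta)^2\beta\tilde t^4+o(1)\big)$. Letting $\eta\to0$ proves the claim.

*The quantile.* If $V(d)=0$, then $J=nR(d)$. The theorem follows from (24) and the central limit theorem, since $\Psi(\mathsf Z)$ has a continuous quantile function.

Let $V(d)>0$. Write $h=a\jmath+h'$, with $h'(X)$ uncorrelated with $\jmath(X)$. For fixed $\tau$, we claim that

$$\mathbb P\big[J+n^{1/3}\Theta_n>nR(d)+\sqrt nL+n^{1/3}\tau\big]=\epsilon+n^{-1/6}f(L)(K-\tau)+o(n^{-1/6}). \tag{26}$$

By (25), this event differs from $\{J>nR(d)+\sqrt nL\}$ only when

$$|J-nR(d)-\sqrt nL|\le C(1+|\Delta|)^2n^{1/3}.$$

By (9), the part of this strip with $|\Delta|>A$ has probability at most $\eta_An^{-1/6}$, where $\eta_A\to0$ as $A\to\infty$. On the rest of the strip, $\langle\Delta,h\rangle=aL+\langle\Delta,h'\rangle+o(1)$. So $\Theta_n$ is within $o(1)$ of a continuous function of $\langle\Delta,h'\rangle$.

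Approximate this function by step functions, and apply the Berry–Esseen theorem to each step. The error $O(n^{-1/2})$ is negligible, and $\langle\mathsf Z,h'\rangle$ is independent of $G$. This proves (26). Together with (24), it proves the theorem. ∎
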